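\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Second moments of random conical tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hm}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{{\rm lin}\,}
\newcommand{\oP}{\overline\Phi}
\newcommand{\oV}{\overline V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
For the isotropic random Schl\"afli cone and its dual, the Cover--Efron cone, we find all mixed second moments of the face numbers, the conical intrinsic volumes, the quermassintegrals and their sums over faces. The formulas hold in every dimension and for every number of hyperplanes. They extend the covariance formula of Hug and Schneider for total face contents, and they follow from a product formula for sums of angles over flags of faces. A passage to the limit gives the corresponding moments for the typical cell of an isotropic Poisson hyperplane mosaic. As an application, we show that the facet number of this cell, divided by the dimension, has a shifted Rayleigh limit distribution as the dimension tends to infinity.
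\end{abstract}

\section{Introduction}\label{sec1}

Random hyperplane tessellations are among the few models of stochastic geometry for which second moments of cell characteristics can be written down. The classical example is due to Miles \cite{Mil61}, \cite{Mil70}, who found the mixed moments of the total face contents of the typical cell in a stationary, isotropic Poisson hyperplane mosaic. Schneider \cite{Sch16} extended this to general directional distributions. The only face number among these functionals is the number of vertices, and the only intrinsic volumes are volume and surface area.

The present paper deals mainly with the conical setting. Here $n$ independent, uniformly distributed hyperplanes through the origin dissect $\Rd$ into cones, and one of these, chosen uniformly, is the random Schl\"afli cone $S_n$. Its dual is distributed as the Cover--Efron cone $C_n$; both go back to \cite{CE67}. Hug and Schneider \cite{HS16} studied the functionals $Y_{k,j}$, obtained by summing the $j$th conical quermassintegral over the $k$-faces of a cone. All face numbers and conical intrinsic volumes can be expressed by them. The expectations of all $Y_{k,j}(S_n)$ are found in \cite{HS16}. The main theorem of that paper gives the mixed second moments for the subfamily of total face contents, $\Lambda_k=Y_{k,k-1}$, and by duality a single second moment for $C_n$. The case $d=3$ had been treated by Miles \cite{Mil71}.

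Some further second moments have become accessible since then. Kabluchko \cite{Kab20} and Kabluchko and Th\"ale \cite{KT21} computed the mean face numbers and quermassintegrals of the volume-weighted cell. This amounts to mixed moments in which one factor is the volume, and a reduction formula in \cite[Sec.~8]{HS16} allows one to replace the volume by any $\Lambda_k$. More recently, Kabluchko \cite{Kab26} used Gale duality to obtain moments of the solid angle for $n=d$, the distribution of the vertex number for $n=d+2$, and limit theorems for fixed $n-d$. To our knowledge, no formula has been available in general dimension for the variance of the facet number of $S_n$, or for the covariance matrix of its conical intrinsic volumes. The same applies to the typical Poisson cell.

Our main result, Theorem \ref{T6.1}, yields the mixed second moments of all the functionals $Y_{k,j}$, for $S_n$ as well as for $C_n$, and for all $n$ and $d$. It covers the larger class of flag functionals, which are sums, over chains of faces, of products of internal and external angles. Every mixed second moment of two flag functionals turns out to be an explicit polynomial in $\pi^{-2}$ with rational coefficients. The reason is an independence property of certain random signs, which lets the expectation of a product of dependent angles split into elementary factors. Sums of angle products over flags were studied for deterministic polytopes and zonotopes by Backman, Manecke and Sanyal \cite{BMS}.

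Letting $n\to\infty$, we extend the theorem of Miles to all face numbers and intrinsic volumes of the typical Poisson cell (Corollary \ref{C7.1}). These formulas are explicit enough to determine limit distributions in high dimensions (Theorem \ref{T8.1}). In particular, the facet number, whose mean is $2d$, does not concentrate: its variance is asymptotic to $(4/\pi-1)d^2$. We do not obtain moments of order three or higher. Isotropy is used in an essential way, and an example in Section \ref{sec7} shows that the formulas fail without it.

Section \ref{sec2} introduces the flag functionals, and Section \ref{sec3} expresses their products by random sign vectors. The independence property is proved in Section \ref{sec4}, and the resulting factors are evaluated in Section \ref{sec5}. The main theorem follows in Section \ref{sec6}. Sections \ref{sec7} and \ref{sec8} contain the Euclidean results.

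\section{Flag functionals of convex cones}\label{sec2}

Let $d\ge 2$. We write $x|L$ for the orthogonal projection of $x$ to a subspace $L$, and $[n]:=\{1,\dots,n\}$. The unit ball of $\R^m$ has volume $\kappa_m=\pi^{m/2}/\Gamma(m/2+1)$ and surface area $\omega_m=m\kappa_m$, so that
\begin{equation}\label{2.0}
m!\,\kappa_m\omega_{m+1}=2(2\pi)^m.
\end{equation}

The set of $k$-faces of a polyhedral cone or polytope $C$ is $\F_k(C)$, and $f_k(C)$ is their number. The solid angle $\beta(0,F)$ of a cone $F$ is the probability that a standard Gaussian vector of $\lin F$ lies in $F$. For faces $F\subset G$, choose $x\in{\rm relint}\,F$ and put
$$ T(F,G):={\rm pos}(G-x)\cap(F-x)^\perp.$$
The internal angle $\beta(F,G)$ is the solid angle of $T(F,G)$. The external angle $\gamma(F,G)$ is the solid angle of the dual of $T(F,G)$, formed in $\lin T(F,G)$. Both equal $1$ if $F=G$. It is convenient to have a third symbol, $\iota(F,G):=1$.

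The conical intrinsic volumes and quermassintegrals of a polyhedral cone $C\subset\Rd$ are given by
$$ V_i(C)=\sum_{F\in\F_i(C)}\beta(0,F)\gamma(F,C),\qquad U_j(C)=V_{j+1}(C)+V_{j+3}(C)+\dots$$
They do not depend on the ambient space. The dual cone $C^\circ$ satisfies $V_i(C^\circ)=V_{d-i}(C)$. If $C$ is not a subspace, the Gauss--Bonnet relations
\begin{equation}\label{2.1}
\sum_{i\ {\rm even}}V_i(C)=\sum_{i\ {\rm odd}}V_i(C)=\frac12
\end{equation}
hold. For these facts, see \cite[Sec.~6.5]{SW08} and \cite[Sec.~2]{HS16}. For $1\le i\le k\le d$ and $0\le j<k$, let
\begin{equation}\label{2.2}
W_{k,i}(C):=\sum_{F\in\F_k(C)}V_i(F),\qquad Y_{k,j}(C):=\sum_{F\in\F_k(C)}U_j(F)=\sum_{\substack{j<i\le k\\ i-j\ {\rm odd}}}W_{k,i}(C).
\end{equation}
Then $\Lambda_k=W_{k,k}$, and $f_k=2Y_{k,0}$ whenever the $k$-faces are not subspaces.

\begin{definition}\label{D2.1}
A scheme is a tuple $a=(a_1,\dots,a_q;k_1,\dots,k_q)$, where $q\ge0$, $a_s\in\{\beta,\gamma,\iota\}$, $k_s\in{\mathbb N}_0$ and $|a|:=k_1+\dots+k_q\le d-1$. Its flag functional is defined for $d$-dimensional polyhedral cones $C$ by
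$$ \Phi_a(C):=\sum_{C=F_0\supset F_1\supset\dots\supset F_q} a_1(F_1,F_0)\cdots a_q(F_q,F_{q-1})\,\beta(0,F_q).$$
The sum is over all chains of faces with $\dim F_s=d-k_1-\dots-k_s$.
\end{definition}

For example,
\begin{equation}\label{2.3}
V_i=\Phi_{(\gamma;\,d-i)},\qquad W_{k,i}=\Phi_{(\iota,\gamma;\,d-k,\,k-i)}\qquad(1\le i\le k\le d).
\end{equation}
The functionals of the dual cone are covered as well. Let $C\ne\Rd$ be $d$-dimensional, and let $m:=\dim C^\circ$. The $k$-faces of $C^\circ$ are the normal cones $N(C,F)$ with $F\in\F_{d-k}(C)$. The $i$-faces of $N(C,F)$ are the cones $N(C,G)$ with $F\subset G\in\F_{d-i}(C)$. Such a face has solid angle $\gamma(G,C)$, and the external angle of $N(C,F)$ at it is $\beta(F,G)$. If $k<m$, then $F$ is not a subspace, so we may insert the factor $1=2\sum_{h\ {\rm odd}}V_h(F)$. This gives
\begin{equation}\label{2.4}
W_{k,i}(C^\circ)=2\sum_{\substack{1\le h\le d-k\\ h\ {\rm odd}}}\Phi_{(\gamma,\beta,\gamma;\,i,\,k-i,\,d-k-h)}(C),\qquad 1\le i\le k<m.
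\end{equation}
In the remaining case $k=m$, we use
\begin{equation}\label{2.5}
W_{m,i}(C^\circ)=V_{d-i}(C),\qquad V_0(C)=V_1(C)-V_2(C)+V_3(C)-\dots
\end{equation}

\section{Conical tessellations and random sign vectors}\label{sec3}

Let $n\ge1$, and let $u_1,\dots,u_n\in\Rd$ be in general position, that is, any $d$ or fewer of them are linearly independent. For $I\subset[n]$, we write $u_I=(u_i)_{i\in I}$, and similarly for other families. The cells of the tessellation by $u_1^\perp,\dots,u_n^\perp$ are the $d$-dimensional cones among
$$ K_\eps:=\{x\in\Rd:\eps_i\langle u_i,x\rangle\ge0\mbox{ for }i\in[n]\},\qquad\eps\in\{-1,1\}^n.$$
Their number is $C(n,d)=2\sum_{h=0}^{d-1}\binom{n-1}{h}$. A face of a cell that has dimension $d-k\ge1$ lies in exactly $k$ of the hyperplanes, and it is the intersection of the cell with them.

If the $u_i$ are independent standard Gaussian vectors, a uniformly chosen cell is the isotropic Schl\"afli cone $S_n$. Thus
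\begin{equation}\label{3.1}
\E f(S_n)=\frac1{C(n,d)}\,\E\sum_{C\ {\rm cell}}f(C).
\end{equation}
The Cover--Efron cone $C_n$ is ${\rm pos}\{u_1,\dots,u_n\}$, conditioned to be different from $\Rd$. By \cite[Thm.~3.1]{HS16}, it has the distribution of $S_n^\circ$.

For the rest of this section, the $u_i$ are fixed. Given a scheme $a$, we put $a_{q+1}:=\beta$ and $k_{q+1}:=n-|a|$. An $a$-partition is an ordered partition $A=(A_1,\dots,A_{q+1})$ of $[n]$ with $|A_s|=k_s$. We use the notation $A_{\le s}:=A_1\cup\dots\cup A_s$ and $A_{<s}:=A_{\le s-1}$. Let $L_s:=(\lin u_{A_{\le s}})^\perp$, with $L_0=\Rd$. Take independent standard Gaussian vectors $g_1,\dots,g_{q+1}$ in $\Rd$, and define numbers $z_i^A$ for $i\in A_s$ as follows.
\begin{itemize}
\item If $a_s=\beta$, then $z^A_i:=\langle u_i,\,g_s|L_{s-1}\rangle$.
\item If $a_s=\gamma$, then $z^A_i$ is the coefficient of $u_i$ in the expansion of $g_s|\lin u_{A_{\le s}}$ in the basis $u_{A_{\le s}}$.
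\item If $a_s=\iota$, then the $z^A_i$ are standard Gaussian variables, independent of each other and of everything else.
\end{itemize}
These numbers are almost surely nonzero, and we put $\sigma^A:=({\rm sgn}\,z^A_i)_{i\in[n]}$.

Let $b=(b_1,\dots,b_r;l_1,\dots,l_r)$ be a second scheme. For a $b$-partition $B$, we define $z^B$ and $\sigma^B$ in the same way, using new Gaussian vectors $g'_1,\dots,g'_{r+1}$ and new auxiliary variables. Finally, let $\iota(a)$ be the sum of those $k_s$ for which $a_s=\iota$.

\begin{lemma}\label{L3.1}
For $u_1,\dots,u_n$ in general position,
$$ \sum_{C\ {\rm cell}}\Phi_a(C)\Phi_b(C)=2^{\iota(a)+\iota(b)}\sum_{A,B}\Prob(\sigma^A=\sigma^B),$$
where $A$ runs through the $a$-partitions and $B$ through the $b$-partitions.
\end{lemma}

\begin{proof}
Fix $\eps$ and $A$. The events $\{\sigma^A_{A_s}=\eps_{A_s}\}$, $s=1,\dots,q+1$, are independent. The last of them says that $g_{q+1}|L_q\in K_\eps\cap L_q$, up to a null set. It has probability zero unless $K_\eps\cap L_q$ spans $L_q$, and in that case its probability is $\beta(0,K_\eps\cap L_q)$.

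Suppose that $K_\eps\cap L_q$ spans $L_q$. Since $\dim L_q\ge1$, general position provides a point of $K_\eps\cap L_q$ at which all inequalities with $i\in A_{q+1}$ are strict. Near this point, $K_\eps$ is described by the linearly independent constraints with $i\in A_{\le q}$. Hence $K_\eps$ is a cell, and the cones $F_s:=K_\eps\cap L_s$ form a chain as in Definition \ref{D2.1}. Every such chain of a cell arises from exactly one $A$.

For $s\le q$, the vectors $v_i:=u_i|L_{s-1}$, $i\in A_s$, are a basis of $L:=L_{s-1}\cap L_s^\perp$, and
$$ T(F_s,F_{s-1})=\{x\in L:\eps_i\langle v_i,x\rangle\ge0\mbox{ for }i\in A_s\}.$$
The dual of this cone in $L$ is $-{\rm pos}\{\eps_iv_i:i\in A_s\}$. If $a_s=\beta$, then $z_i^A=\langle v_i,g_s|L\rangle$. If $a_s=\gamma$, then $g_s|L=\sum_{i\in A_s}z_i^Av_i$. In both cases, the $s$th event has probability $a_s(F_s,F_{s-1})$. If $a_s=\iota$, it has probability $2^{-k_s}$.

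Therefore $2^{\iota(a)}\sum_A\Prob(\sigma^A=\eps)$ equals $\Phi_a(K_\eps)$ if $K_\eps$ is a cell, and is zero otherwise. Multiply by the same identity for $b$ and sum over $\eps$.
\end{proof}

\section{An independence property}\label{sec4}

From now on, $u_1,\dots,u_n$ are independent standard Gaussian vectors, independent of the auxiliary variables. Two partitions $A$ and $B$ divide $[n]$ into the blocks $A_s\cap B_t$. For fixed $u_i$, the signs belonging to different blocks are in general dependent. The key to our results is that this dependence disappears when the $u_i$ are random.

\begin{lemma}\label{L4.1}
The random elements
$$ \zeta_{st}:=\big(\sigma^A_{A_s\cap B_t},\,\sigma^B_{A_s\cap B_t}\big),\qquad 1\le s\le q+1,\quad 1\le t\le r+1,$$
are mutually independent.
\end{lemma}

\begin{proof}
Fix $s\le q$, and put $I:=A_{\le s}$ and $J:=[n]\setminus I$. We claim that
\begin{equation}\label{4.1}
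(\sigma^A_I,\sigma^B_I)\mbox{ and }(\sigma^A_J,\sigma^B_J)\mbox{ are independent.}
\end{equation}
If this holds for every $s$, the rows of the array $(\zeta_{st})$ are mutually independent. By symmetry, so are its columns, and hence so are the entries within each row. The lemma then follows.

Coordinates of type $\iota$ are independent of everything else and can be ignored in the proof of (\ref{4.1}). We condition on $u_I$ and $g_1,\dots,g_s$, which determine $\sigma_I^A$. The remaining vectors
$$ \xi:=(u_J,\,g_{s+1},\dots,g_{q+1},\,g'_1,\dots,g'_{r+1})$$
are still independent and standard Gaussian. As $|I|\le d-1$, the vectors $u_I$ are linearly independent. Let $E_t$ be the orthogonal complement of $\lin u_{I\cap B_{<t}}$ in $\lin u_{I\cap B_{\le t}}$. The subspaces ${\mathcal E}:=(E_1,\dots,E_{r+1})$ are pairwise orthogonal, and the vectors $v_i:=u_i|E_t$, $i\in I\cap B_t$, form a basis of $E_t$.

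By their definitions, the numbers $z^A_j$ and $z^B_j$ with $j\in J$ depend on $u_I$ only through the subspaces $\lin u_{I\cap B_{\le t}}$. Thus $(z^A_J,z^B_J)=\Xi({\mathcal E},\xi)$, where
\begin{equation}\label{4.2}
\Xi(O{\mathcal E},O\xi)=\Xi({\mathcal E},\xi)\qquad\mbox{for all }O\in{\rm O}(d).
\end{equation}
Since ${\rm O}(d)$ acts transitively on the tuples of pairwise orthogonal subspaces of given dimensions, the conditional distribution of $\Xi$ does not depend on the condition.

Next we describe $z^B_I$ by vectors $w_t\in E_t$. If $b_t=\beta$, project $g_t'$ to $(\lin u_{B_{<t}})^\perp$ and then to $E_t$, and call the result $w_t$. Then
\begin{equation}\label{4.3}
z^B_i=\langle v_i,w_t\rangle\qquad\mbox{for }i\in I\cap B_t.
\end{equation}
If $b_t=\gamma$, decompose $g'_t|\lin u_{B_{\le t}}$ according to the direct sum $\lin u_{I\cap B_{\le t}}\oplus\lin u_{J\cap B_{\le t}}$, and let $w_t$ be the projection of the first summand to $E_t$. Then
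\begin{equation}\label{4.4}
w_t=\sum_{i\in I\cap B_t}z^B_iv_i.
\end{equation}
In both cases, $w_t$ is a function of $({\mathcal E},\xi)$, with $w_t(O{\mathcal E},O\xi)=Ow_t({\mathcal E},\xi)$.

Now choose independent Haar distributed $O_t\in{\rm O}(E_t)$, independent of $\xi$. Let $O$ act as $O_t$ on each $E_t$ and as the identity on $(\lin u_I)^\perp$. Then $O{\mathcal E}={\mathcal E}$, and $O\xi$ has the distribution of $\xi$. By (\ref{4.2}), the pairs $(\Xi,(w_t)_t)$ and $(\Xi,(O_tw_t)_t)$ have the same conditional distribution. So the directions of the $w_t$ with $E_t\ne\{0\}$ are conditionally independent of $\Xi$. By (\ref{4.3}) and (\ref{4.4}), these directions and $u_I$ determine $\sigma_I^B$.

Hence the conditional distribution of $\Xi$, given $u_I$, $g_1,\dots,g_s$ and $\sigma^B_I$, is a fixed distribution. This proves (\ref{4.1}).
\end{proof}

\section{Two arrays of probabilities}\label{sec5}

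It remains to find the probability that $\sigma^A$ and $\sigma^B$ agree on a single block. For $p\ge1$, let $\vartheta_p\in[0,\pi]$ be the angle between two independent uniform unit vectors in $\R^p$, and put
$$ \theta(m,p):=\E\Big(1-\frac{\vartheta_p}{\pi}\Big)^m,\qquad m\in{\mathbb N}_0.$$
Thus $\theta(0,p)=1$, $\theta(m,1)=1/2$ for $m\ge1$, and
\begin{equation}\label{5.1}
\theta(m,p)=\frac{\omega_{p-1}}{\omega_p}\int_0^\pi\Big(1-\frac x\pi\Big)^m\sin^{p-2}x\,\D x\qquad\mbox{for }p\ge2,
\end{equation}
in agreement with \cite{HS16}. A second array $\tau(m,p)$ is defined by the power series
\begin{equation}\label{5.2}
\varphi_p(z):=\sum_{m\ge0}\theta(m,p)\frac{z^m}{m!},\qquad \sum_{m\ge0}\tau(m,p)\frac{z^m}{m!}:=\frac1{\varphi_p(-z)}.
\end{equation}
Up to normalization, these are the arrays $B\{\cdot,\cdot\}$ and $A[\cdot,\cdot]$ of Kabluchko \cite{Kab20}. We derive the properties that we need.

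\begin{lemma}\label{L5.1}
We have
$$ \varphi_1(z)=\frac{e^z+1}2,\qquad\varphi_2(z)=\frac{e^z-1}z,\qquad\varphi_{p+2}(z)=\frac{\varphi_p(z)}{1+z^2/(\pi p)^2}\quad(p\ge1).$$
In particular, $\theta(m,p)$ and $\tau(m,p)$ belong to ${\mathbb Q}[\pi^{-2}]$.
\end{lemma}

\begin{proof}
Let $I_k(z):=\int_0^\pi e^{z(1-x/\pi)}\sin^kx\,\D x$, so that $\varphi_p(z)=I_{p-2}(z)/I_{p-2}(0)$ for $p\ge2$. The functions $\varphi_1,\varphi_2,\varphi_3$ are computed directly. For $p\ge2$, we use $(\sin^p)''=p(p-1)\sin^{p-2}-p^2\sin^p$ and integrate by parts twice. This gives $(p^2+z^2/\pi^2)I_p=p(p-1)I_{p-2}$, and the recursion follows.
\end{proof}

For the types $\beta$ and $\gamma$, we put
\begin{equation}\label{5.3}
\bar s:=\begin{cases}s-1,&a_s=\beta,\\ s,&a_s=\gamma,\end{cases}\qquad\qquad \bar t:=\begin{cases}t-1,&b_t=\beta,\\ t,&b_t=\gamma.\end{cases}
\end{equation}

\begin{lemma}\label{L5.2}
Let $a_s,b_t\in\{\beta,\gamma\}$, $N:=A_s\cap B_t$, $m:=|N|$ and $p:=d-|A_{\le\bar s}\cap B_{\le\bar t}|$. Then
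$$ \Prob(\sigma^A_N=\sigma^B_N)=\begin{cases}\theta(m,p),&a_s=b_t=\beta,\\ \theta(m,p+2),&a_s=b_t=\gamma,\\ \tau(m,p),&a_s\ne b_t.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $m\ge1$. Note that $p\ge1$, since $\bar s\le q$. Let $D:=(A_{\le\bar s}\cap B_{\le\bar t})\setminus N$. The vectors $z^A_N$ and $z^B_N$ do not change if all vectors $u_i,g_s,g_t'$ are projected to $(\lin u_D)^\perp$ and the indices in $D$ are deleted. Conditioning on $u_D$, we can therefore assume that $D=\emptyset$ and that the ambient space is $\R^e$. Here $e=p+m$ if $a_s=b_t=\gamma$, and $e=p$ otherwise.

The sets $A_{\le\bar s}\setminus N$ and $B_{\le\bar t}\setminus N$ are now disjoint. Hence $z_N^A$ and $z_N^B$ are conditionally independent, given the $e\times m$ matrix $U$ with columns $u_N$. For type $\beta$, the vector $z_N$ has the form $U^\top x$, where $x$ is independent of $U$ and has a rotation invariant distribution. For type $\gamma$, the conditional distribution of $Uz_N$ is invariant under the orthogonal group of $\lin u_N$. Positive scalar factors do not affect signs. So we can replace $z^A_N$ by
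\begin{equation}\label{5.4}
U^\top x\quad(\mbox{type }\beta),\qquad (U^\top U)^{-1}U^\top x\quad(\mbox{type }\gamma),
\end{equation}
with a standard Gaussian vector $x\in\R^e$. We replace $z_N^B$ in the same way, with an independent copy $y$ of $x$.

Let $a_s=b_t=\beta$. Given $x$ and $y$, the pairs $(\langle u_i,x\rangle,\langle u_i,y\rangle)$ are independent, and each has equal signs with probability $1-\angle(x,y)/\pi$. The required probability is thus $\theta(m,p)$.

Let $a_s=b_t=\gamma$. We use the two representations of the matrix $t$-distribution (Dickey \cite{Dic67}); for square matrices $U$, the outcome is a case of the moment duality in \cite{Kab26}. Let $Q$ be the $m\times2$ matrix with columns $z^A_N$ and $z^B_N$. Given $U$, these columns are independent and centred Gaussian with covariance $(U^\top U)^{-1}$. So $Q$ has a density proportional to
$$ \int\det(U^\top U)\exp\Big(-\tfrac12\,{\rm tr}\,U(I_m+QQ^\top)U^\top\Big)\,\D U={\rm const}\cdot\det(I_m+QQ^\top)^{-(p+m+2)/2},$$
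as a linear substitution in $U$ shows. Now let $U'$ be a standard Gaussian $(p+2)\times2$ matrix. Given $U'$, generate $m$ independent centred Gaussian rows with covariance $(U'^\top U')^{-1}$. By the same computation, the resulting matrix has a density proportional to $\det(I_2+Q^\top Q)^{-(p+2+m)/2}$, which is the same function of $Q$. If $\vartheta$ is the angle between the columns of $U'$, the entries of each row have correlation $-\cos\vartheta$, and hence equal signs with probability $\vartheta/\pi$. Since $\pi-\vartheta$ is distributed as $\vartheta_{p+2}$, we obtain $\theta(m,p+2)$.

Finally, let $a_s\ne b_t$, say $a_s=\gamma$. Then $N$ and $A_{\le\bar s}\cap B_{\le\bar t}$ are disjoint subsets of $A_{\le s}$, so $m\le p-1$. By (\ref{5.4}), the probability is a positive number $\tau'(m,p)$ depending only on $m$ and $p$. We put $\tau'(0,p):=1$. To identify these numbers, consider $\nu$ hyperplanes in $\R^p$, where $1\le\nu\le p-1$. Apply Lemmas \ref{L3.1} and \ref{L4.1} and the first case above to the scheme $(\gamma;k)$ and the empty scheme. This gives
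$$ \E\sum_{C\ {\rm cell}}V_{p-k}(C)V_p(C)=\binom\nu k\tau'(k,p)\,\theta(\nu-k,p),\qquad 0\le k\le\nu.$$
The cells are not subspaces, and they have no faces of dimension less than $p-\nu$. Therefore (\ref{2.1}) yields
$$ \sum_{k=0}^\nu(-1)^k\binom\nu k\tau'(k,p)\,\theta(\nu-k,p)=0,\qquad 1\le\nu\le p-1.$$
By (\ref{5.2}), the numbers $\tau(k,p)$ obey the same recursion. Thus $\tau'(m,p)=\tau(m,p)$.
\end{proof}

\section{The mixed second moments}\label{sec6}

We now put the pieces together. By (\ref{3.1}) and Lemma \ref{L3.1}, we have to sum the probabilities $\Prob(\sigma^A=\sigma^B)$. By Lemma \ref{L4.1}, each is a product over the blocks $A_s\cap B_t$. A block of size $m$ for which one of the types is $\iota$ contributes $2^{-m}$, and the other blocks are covered by Lemma \ref{L5.2}. The factor $2^{\iota(a)+\iota(b)}$ supplies $2^m$ for each type $\iota$ of the block. Finally, there are $n!/\prod m_{st}!$ pairs $(A,B)$ with prescribed sizes $|A_s\cap B_t|=m_{st}$. This proves our main result.

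\begin{theorem}\label{T6.1}
Let $d\ge2$ and $n\ge1$, and let $a=(a_1,\dots,a_q;k_1,\dots,k_q)$ and $b=(b_1,\dots,b_r;l_1,\dots,l_r)$ be schemes. Put $a_{q+1}=b_{r+1}=\beta$, $k_{q+1}=n-|a|$ and $l_{r+1}=n-|b|$. The isotropic Schl\"afli cone satisfies
\begin{equation}\label{6.1}
\E(\Phi_a\Phi_b)(S_n)=\frac{n!}{C(n,d)}\sum_{(m_{st})}\;\prod_{s=1}^{q+1}\prod_{t=1}^{r+1}\frac{w_{st}}{m_{st}!}.
\end{equation}
The sum is over all matrices of nonnegative integers with row sums $k_s$ and column sums $l_t$, and $w_{st}$ is given by the table
$$ \begin{array}{c|ccc}
 & b_t=\iota & b_t=\gamma & b_t=\beta\\ \hline
a_s=\iota & 2^{m_{st}} & 1 & 1\\
a_s=\gamma & 1 & \theta(m_{st},p_{st}+2) & \tau(m_{st},p_{st})\\
a_s=\beta & 1 & \tau(m_{st},p_{st}) & \theta(m_{st},p_{st})
\end{array}$$
Here $p_{st}:=d-\sum_{s'\le\bar s}\sum_{t'\le\bar t}m_{s't'}$, with $\bar s$ and $\bar t$ as in $(\ref{5.3})$.
\end{theorem}

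In view of (\ref{2.2})--(\ref{2.5}), the theorem gives all mixed second moments of the variables $Y_{k,j}(S_n)$. Since $C_n$ is distributed as $S_n^\circ$, and $\dim S_n^\circ=\min\{n,d\}$, it also gives all those of the variables $Y_{k,j}(C_n)$. By Lemma \ref{L5.1}, these moments lie in ${\mathbb Q}[\pi^{-2}]$.

For the Schl\"afli cone, the result can be condensed into a single sum. We introduce the polynomials
$$ \theta(m,p;x):=\sum_{h=0}^m\binom mh\theta(m-h,p)x^h,\qquad \tau(m,p;x):=\sum_{h=0}^m\binom mh\tau(m-h,p)x^h$$
and $W_i(x):=\sum_{k=i}^dW_{k,i}(S_n)\,x^{d-k}$.

\begin{corollary}\label{C6.1}
For $1\le i,j\le d$,
\begin{align}\label{6.2}
\E W_i(x)W_j(y)&=\frac1{C(n,d)}\sum_{p=\max\{i,j\}}^d\binom{n}{d-p,\;p-i,\;p-j,\;n_p}\,\theta(n_p,p)\\
&\qquad\times\theta(d-p,p+2;\,2xy+x+y)\,\tau(p-i,p;x)\,\tau(p-j,p;y).\nonumber
\end{align}
Here $n_p:=n-d-p+i+j$, and terms with $n_p<0$ are omitted.
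\end{corollary}

\begin{proof}
By (\ref{2.3}), the matrices in (\ref{6.1}) are of size $3\times3$, with row and column types $(\iota,\gamma,\beta)$. For $s,t\in\{2,3\}$ we have $\bar s=\bar t=2$. So the four numbers $p_{st}$ have the common value $p=d-m_{11}-m_{12}-m_{21}-m_{22}$. The row and column sums give $m_{13}+m_{23}=p-i$, $m_{31}+m_{32}=p-j$ and $m_{33}=n_p$. The exponents of $x$ and $y$ are the sums of the first row and the first column, respectively. For fixed $p$, we now sum over $(m_{11},m_{12},m_{21},m_{22})$, over $(m_{13},m_{23})$ and over $(m_{31},m_{32})$. The multinomial theorem yields the three polynomials in (\ref{6.2}).
\end{proof}

The leading coefficient in (\ref{6.2}) is $\E(\Lambda_i\Lambda_j)(S_n)$. For it, the second line reduces to $2^{d-p}$, and we recover \cite[Thm.~8.1]{HS16}. The constant term gives the conical intrinsic volumes:
\begin{align*}
\E(V_iV_j)(S_n)&=\frac1{C(n,d)}\sum_{p=\max\{i,j\}}^d\binom{n}{d-p,\;p-i,\;p-j,\;n_p}\\
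&\qquad\times\theta(n_p,p)\,\theta(d-p,p+2)\,\tau(p-i,p)\,\tau(p-j,p).
\end{align*}
For $n\ge d$ and $1\le k,l\le d$, the moment $\E(f_kf_l)(S_n)$ is the coefficient of $x^{d-k}y^{d-l}$ in $4\sum_{i,j\ {\rm odd}}\E W_i(x)W_j(y)$. The first moments are known from \cite[Thm.~4.1]{HS16}, so all the corresponding covariances are determined.

\section{The typical cell of a Poisson hyperplane mosaic}\label{sec7}

Let $X$ be a stationary, isotropic Poisson hyperplane process in $\Rd$, $d\ge1$. Let $\lambda$ be the mean number of its hyperplanes meeting a unit segment, and let $Z$ be the typical cell of the induced mosaic. We write $\oV_i$ for the Euclidean intrinsic volumes and $\Hm^i$ for Hausdorff measure. It is known \cite[Sec.~10.3]{SW08} that
\begin{equation}\label{7.1}
\E\oV_i(Z)=\binom di\frac{(2/\lambda)^i}{\kappa_i},
\end{equation}
and that the intensity of the cells is $1/\E\oV_d(Z)$.

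For a $d$-polytope $P$ and a scheme with $|a|=d-i\le d$, we define $\oP_a(P)$ as in Definition \ref{D2.1}, with $\Hm^i(F_q)$ in place of $\beta(0,F_q)$. Kabluchko, Temesvari and Th\"ale \cite{KTT21} proved that the rescaled Schl\"afli cone converges weakly to $Z$. We need convergence of second moments of discontinuous functionals, and we prove this directly.

\begin{theorem}\label{T7.1}
Let $|a|=d-i$ and $|b|=d-j$, and let $S_n$ be the isotropic Schl\"afli cone in $\R^{d+1}$. Then
$$ \E(\oP_a\oP_b)(Z)=\omega_{i+1}\omega_{j+1}\lim_{n\to\infty}\Big(\frac n{\pi\lambda}\Big)^{i+j}\E(\Phi_a\Phi_b)(S_n).$$
\end{theorem}

\begin{proof}
By scaling, we can assume that $\lambda=1/\pi$. Constants $c$ below do not depend on $n$. Let $\Sigma_n\subset\R^{d+1}$ be the sphere of radius $n$ about $0$. Let $P$ be a cell of $X$, or a spherical cell $C\cap\Sigma_n$. We define a measure $\oP_a(P,\cdot)$ by using $\Hm^i(F_q\cap\cdot)$ in place of $\Hm^i(F_q)$. In the spherical case, its total mass is $\omega_{i+1}n^i\Phi_a(C)$. Let $M$ and $M_n$ be the expectations of $\sum_P\oP_a(P,\cdot)\otimes\oP_b(P,\cdot)$ in the Euclidean and the spherical case, respectively.

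We identify an open hemisphere of $\Sigma_n$ with its tangent space $\Rd$ at the pole, by central projection. Let $B_R\subset\Rd$ be the ball of radius $R$ about the pole. Campbell's theorem and (\ref{7.1}) in the first case, and rotation invariance in the second, give
\begin{align*}
M(B_1\times\Rd)&=\kappa_d\cdot\frac{\kappa_d}{(2\pi)^d}\,\E(\oP_a\oP_b)(Z),\\
M_n(B_1\times\Sigma_n)&=(\kappa_d+o(1))\cdot\frac{C(n,d+1)}{\omega_{d+1}n^d}\,\omega_{i+1}\omega_{j+1}n^{i+j}\,\E(\Phi_a\Phi_b)(S_n).
\end{align*}
By (\ref{2.0}), the fraction in the second line tends to $\kappa_d/(2\pi)^d$. It therefore suffices to prove
\begin{align}
&\lim_{n\to\infty}M_n(B_1\times B_R)=M(B_1\times B_R)\qquad(R\ge1),\label{7.2}\\
&\lim_{R\to\infty}\limsup_{n\to\infty}M_n(B_1\times(\Sigma_n\setminus B_R))=0.\label{7.3}
\end{align}

A uniform hyperplane through $0$ meets the tangent space in an affine hyperplane with uniform normal direction. Its signed distance $t$ from the pole is independent of this direction and has density
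$$ \frac{\omega_d}{n\,\omega_{d+1}}\Big(1+\frac{t^2}{n^2}\Big)^{-(d+1)/2}.$$
The intensity measure of $X$ has the same form, with the constant density $\omega_d/\omega_{d+1}$. Let $\Theta$ be its restriction to the hyperplanes meeting $B_R$, and let $\Theta_0$ be the total mass of $\Theta$. The sum $\sum_P\oP_a(P,B_1)\oP_b(P,B_R)$ depends only on the hyperplanes $H_1,\dots,H_m$ that meet $B_R$. Call it $\psi_n$ in the spherical case and $\psi$ in the Euclidean case. Then
$$ M_n(B_1\times B_R)=\sum_m\binom nm\frac{(1-\delta_n)^{n-m}}{n^m}\int\psi_n\prod_{k=1}^m\Big(1+\frac{t_k^2}{n^2}\Big)^{-(d+1)/2}\D\Theta^m,$$
where $\delta_n$ is the probability that one hyperplane meets $B_R$, so that $n\delta_n\to\Theta_0$.

The spherical metric converges to the Euclidean metric uniformly on $B_R$. All angles of a chain of faces can be measured at any relatively interior point of its smallest face. Hence $\psi_n\to\psi$ for hyperplanes in general position. Counting sign vectors and partitions, we also get $\psi_n\le c^{m+1}$. By dominated convergence, the last display tends to $e^{-\Theta_0}\sum_m\frac1{m!}\int\psi\,\D\Theta^m=M(B_1\times B_R)$. This is (\ref{7.2}).

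For (\ref{7.3}), note that all angles are at most $1$, and that a face belongs to a bounded number of chains of a given cell. So $\oP_a(P,\cdot)\le c\sum_{F\in\F_i(P)}\Hm^i(F\cap\cdot)$, and similarly for $b$. Let $I,J\subset[n]$ with $|I|=d-i$ and $|J|=d-j$, and put $p:=d+1-|I\cap J|$. Choose $x$ and $y$ uniformly on the unit spheres of $(\lin u_I)^\perp$ and $(\lin u_J)^\perp$. Given $u_{I\cap J}$, they are independent uniform unit vectors in a $p$-dimensional space, so their angle is distributed as $\vartheta_p$. They lie together in at most $2^d$ cells, and in none if a hyperplane with index outside $I\cup J$ separates them.

For given $p$, there are $O(n^{d+p-1-i-j})$ pairs $(I,J)$. If $n\ge4d$, then $n-|I\cup J|\ge n/2$. By rotation invariance, the $M_n$-measure of the pairs of points at spherical distance more than $\rho>0$, with first point in $B_1$, is therefore at most
$$ c\sum_{p=1}^{d+1}n^{p-1}\,\E\Big[\Big(1-\frac{\vartheta_p}\pi\Big)^{n/2}{\bf 1}\{n\vartheta_p>\rho\}\Big]\le c\sum_{p=2}^{d+1}\int_\rho^\infty t^{p-2}e^{-t/(2\pi)}\,\D t,$$
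with $c$ independent of $\rho$. For $R\ge4$ and large $n$, the spherical distance between $B_1$ and $\Sigma_n\setminus B_R$ exceeds $R/2$. Taking $\rho=R/2$ gives (\ref{7.3}).
\end{proof}

For $0\le i\le d$, put
$$ G_i(x):=i!\,\kappa_i\Big(\frac\lambda2\Big)^i\sum_{k=i}^dx^{d-k}\sum_{F\in\F_k(Z)}\oV_i(F).$$
Thus $G_0(x)=\sum_kf_{d-k}(Z)x^k$, and $G_i(0)$ is a multiple of $\oV_i(Z)$. We apply Theorem \ref{T7.1} to (\ref{6.2}), with $d,i,j,p$ each raised by one. We have $C(n,d+1)\sim2n^d/d!$. Further, the substitution $x=\pi t/n$ in (\ref{5.1}) and (\ref{2.0}) give
$$ \theta(n,p+1)\sim\frac{(p!\,\kappa_p)^2}{2^{p+1}}\,n^{-p}\qquad(n\to\infty),$$
which also holds for $p=0$. Finally, $i!\,\kappa_i(\lambda/2)^i\omega_{i+1}(\pi\lambda)^{-i}=2$. We arrive at the following extension of the theorem of Miles.

\begin{corollary}\label{C7.1}
For $0\le i,j\le d$,
\begin{align}\label{7.4}
\E G_i(x)G_j(y)&=\sum_{p=\max\{i,j\}}^d\frac{d!\,(p!\,\kappa_p)^2}{2^p(d-p)!\,(p-i)!\,(p-j)!}\\
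&\qquad\times\theta(d-p,p+3;\,2xy+x+y)\,\tau(p-i,p+1;x)\,\tau(p-j,p+1;y).\nonumber
\end{align}
\end{corollary}

For $i=j=0$, the leading coefficient is the known value $\E f_0^2(Z)=2^dd!\sum_p\kappa_p^2/(4^p(d-p)!)$; see \cite{Sch16}. For $d\le3$, all face numbers are determined by $f_0$. In the first dimension where this fails, $d=4$, we obtain
$$ \E f_3^2(Z)=110-\frac{47}6\pi^2+\frac38\pi^4,\qquad\E(f_0f_3)(Z)=80+\frac{32}3\pi^2-\frac38\pi^4.$$

\medskip
\noindent{\bf Remark.} The mean values of the $Y_{k,j}(S_n)$ are the same for all even distributions of the $u_i$ that vanish on hyperplanes \cite[Thm.~4.1]{HS16}. The second moments are not. In $\R^3$, we have $\E f_1(S_n)\to4$, and in the isotropic case ${\rm Var}\,f_1(S_n)\to\pi^2/2-4<1$ by the results above. Now let the $u_i$ be uniform on the two circles $\{x\in{\mathbb S}^2:|x_3|=1/\sqrt2\}$. For $n\ge3$, the two cells that contain a pole have $n$ edges each, and there are $n^2-n+2$ cells in all. Hence $\liminf{\rm Var}\,f_1(S_n)\ge2$. In particular, the isotropic distribution does not maximize this variance, in contrast to the Euclidean result of \cite{Sch16}.

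\section{A limit theorem in high dimensions}\label{sec8}

We now write $Z_d$ for the typical cell in $\Rd$, and we let $d\to\infty$. The idea is to show, by means of (\ref{7.4}), that certain classical inequalities between the intrinsic volumes of $Z_d$ become equalities in the mean. First moments then determine the limit distribution.

We use two known results. The first is due to Chevet \cite{Che76} and McMullen \cite{McM91}: for a convex body $K$, the sequence $i!\,\oV_i(K)$ is log-concave. The second is due to Kabluchko \cite[Thm.~1.4]{Kab21}: for fixed $i$, the cell $Z_d^0$ containing the origin satisfies
\begin{equation}\label{8.1}
i!\,\E f_{d-i}(Z_d^0)\sim\frac{(\pi^2d^3/6)^{i/2}}{\Gamma(i/2+1)}\qquad(d\to\infty).
\end{equation}

\begin{theorem}\label{T8.1}
Let $\xi$ be a random variable with $\Prob(\xi>t)=e^{-t^2}$ for $t\ge0$. As $d\to\infty$,
$$ k!\Big(\frac{\sqrt\pi\,\lambda}{2d}\Big)^k\,\oV_k(Z_d)\to\xi^k,\qquad\frac{k!\,f_{d-k}(Z_d)}{d^k}\to\sum_{i=0}^k\binom ki\frac{\xi^i}{\Gamma(i/2+1)}$$
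in distribution, jointly for any finite set of indices $k$. All mixed second moments converge as well. In particular,
$$ \frac{f_{d-1}(Z_d)}d\to1+\frac{2\xi}{\sqrt\pi}\quad\mbox{in distribution},\qquad{\rm Var}\,f_{d-1}(Z_d)\sim\Big(\frac4\pi-1\Big)d^2.$$
\end{theorem}

\begin{proof}
The proof of Lemma \ref{L5.2} shows that $\tau(m,p+1)>0$ for $m\le p$. For $0\le i\le p\le d$, put
$$ h_i(p):=\frac{p!}{(p-i)!}\,\frac{\tau(p-i,p+1)}{\tau(p,p+1)},\qquad\rho_p(d):=\frac{d!\,\kappa_p^2}{2^p(d-p)!}\,\theta(d-p,p+3)\,\tau(p,p+1)^2,$$
and let $h_i(p):=0$ for $i>p$. Then $\tau(p,p+1;x)=\tau(p,p+1)\sum_ih_i(p)x^i/i!$. With $G_i:=G_i(0)$, formula (\ref{7.4}) gives
$$ \mu_{ij}(d):=\sum_{p=0}^d\rho_p(d)h_i(p)h_j(p)=\E G_iG_j.$$
As $G_0=1$ and $h_0=1$, it follows from (\ref{7.1}) that
\begin{equation}\label{8.2}
\sum_p\rho_p(d)h_i(p)=\E G_i=\frac{d!}{(d-i)!},\qquad\sum_p\rho_p(d)=1.
\end{equation}

Up to translations, $Z_d^0$ is the volume-weighted version of $Z_d$; see \cite[Thm.~10.4.1]{SW08}. In the expression (\ref{7.4}) for $\E G_0(x)G_d$, only the term $p=d$ occurs. Hence $h_i(d)=i!\,\E f_{d-i}(Z_d^0)$. Now (\ref{8.1}) shows that, as $p\to\infty$,
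$$ \frac{h_i(p)h_j(p)}{h_{i+j}(p)}\to c_{ij}:=\frac{\Gamma((i+j)/2+1)}{\Gamma(i/2+1)\Gamma(j/2+1)}.$$
So for each $\eps>0$ there is a constant $c(\eps)$ with $|h_ih_j-c_{ij}h_{i+j}|\le\eps h_{i+j}+c(\eps)$ for all $p$. We sum this against $\rho_p(d)$ and use (\ref{8.2}), to obtain
\begin{equation}\label{8.3}
d^{-i-j}\mu_{ij}(d)\to c_{ij}.
\end{equation}

Let $R_i:=\Gamma(i/2+1)G_i/d^i=i!\,(\sqrt\pi\lambda/(2d))^i\,\oV_i(Z_d)$. By (\ref{8.3}),
$$ \E R_iR_j\to\Gamma((i+j)/2+1)=\E\xi^{i+j}.$$
The sequence $(R_i)$ is positive and log-concave with $R_0=1$, so $R_1R_i-R_{i+1}\ge0$. The expectation of this difference tends to zero. Since $R_1$ is bounded in $L^2$, induction gives $R_i-R_1^i\to0$ in probability.

Suppose that $R_1\to R$ in distribution along a subsequence. Then $R_i\to R^i$ in distribution along it. As $R_i$ is bounded in $L^2$, we get $\E R^i=\lim\E R_i=\E\xi^i$ for every $i$. These moments determine the distribution of $\xi$. By tightness, $(R_1,\dots,R_k)\to(\xi,\dots,\xi^k)$ in distribution.

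We turn to the face numbers. Expanding the polynomial $\theta(d-p,p+3;\cdot)$ in (\ref{7.4}), and using $\frac{d!}{(d-p)!}\binom{d-p}m=\binom dm\frac{(d-m)!}{(d-m-p)!}$, we find
\begin{align*}
\E G_0(x)G_0(y)&=\sum_{m=0}^d\binom dm(2xy+x+y)^m\sum_{i,j}\mu_{ij}(d-m)\frac{x^iy^j}{i!\,j!},\\
\E G_0(x)G_j&=\sum_{m=0}^d\binom dmx^m\sum_i\mu_{ij}(d-m)\frac{x^i}{i!}.
\end{align*}
By (\ref{8.3}), it follows that, coefficient by coefficient,
$$ \E G_0\Big(\frac xd\Big)G_0\Big(\frac yd\Big)\to e^{x+y}\sum_{i,j}c_{ij}\frac{x^iy^j}{i!\,j!},\qquad d^{-j}\,\E G_0\Big(\frac xd\Big)G_j\to e^x\sum_ic_{ij}\frac{x^i}{i!}.$$
Put $T_k:=\sum_{i=0}^kG_i/(d^i\,i!\,(k-i)!)$ and $T_k':=f_{d-k}(Z_d)/d^k$. Then $\E T_k^2$, $\E T_kT_k'$ and $\E T_k'^{\,2}$ all converge to
$$ \sum_{i,j=0}^k\frac{c_{ij}}{i!\,(k-i)!\,j!\,(k-j)!}.$$
Hence $T_k'-T_k\to0$ in $L^2$. Since $k!\,T_k=\sum_i\binom kiR_i/\Gamma(i/2+1)$, the remaining assertions follow.
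\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} Backman, S., Manecke, S., Sanyal, R., Generalized angle vectors, geometric lattices, and flag-angles. arXiv:1809.00956.

\bibitem{Che76} Chevet, S., Processus Gaussiens et volumes mixtes. {\em Z. Wahrscheinlichkeitstheorie verw. Geb.} {\bf 36} (1976), 47--65.

\bibitem{CE67} Cover, T.M., Efron, B., Geometrical probability and random points on a hypersphere. {\em Ann. Math. Statist.} {\bf 38} (1967), 213--220.

\bibitem{Dic67} Dickey, J.M., Matricvariate generalizations of the multivariate $t$ distribution and the inverted multivariate $t$ distribution. {\em Ann. Math. Statist.} {\bf 38} (1967), 511--518.

\bibitem{HS16} Hug, D., Schneider, R., Random conical tessellations. {\em Discrete Comput. Geom.} {\bf 56} (2016), 395--426; arXiv:1508.07768.

\bibitem{Kab20} Kabluchko, Z., Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. {\em Mathematika} {\bf 66} (2020), 1028--1053.

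\bibitem{Kab21} Kabluchko, Z., Face numbers of high-dimensional Poisson zero cells. arXiv:2110.08201.

\bibitem{Kab26} Kabluchko, Z., Random polyhedral cones I: Distributional results via Gale duality. arXiv:2602.08581.

\bibitem{KTT21} Kabluchko, Z., Temesvari, D., Th\"ale, C., A new approach to weak convergence of random cones and polytopes. {\em Canad. J. Math.} {\bf 73} (2021).

\bibitem{KT21} Kabluchko, Z., Th\"ale, C., Faces in random great hypersphere tessellations. {\em Electron. J. Probab.} {\bf 26} (2021); arXiv:2005.01055.

\bibitem{McM91} McMullen, P., Inequalities between intrinsic volumes. {\em Monatsh. Math.} {\bf 111} (1991), 47--53.

\bibitem{Mil61} Miles, R.E., {\em Random polytopes: the generalisation to $n$ dimensions of the intervals of a Poisson process.} Ph.D. thesis, Cambridge University, 1961.

\bibitem{Mil70} Miles, R.E., A synopsis of `Poisson flats in Euclidean spaces'. {\em Izv. Akad. Nauk Arm. SSR, Mat.} {\bf 5} (1970), 263--285.

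\bibitem{Mil71} Miles, R.E., Random points, sets and tessellations on the surface of a sphere. {\em Sankhy\={a} Ser. A} {\bf 33} (1971), 145--174.

\bibitem{Sch16} Schneider, R., Second moments related to Poisson hyperplane tessellations. {\em J. Math. Anal. Appl.} {\bf 434} (2016); arXiv:1504.00571.

\bibitem{SW08} Schneider, R., Weil, W., {\em Stochastic and Integral Geometry.} Springer, Berlin, 2008.

\end{thebibliography}

\end{document}
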